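# The central limit theorem for linear spectral statistics under arbitrary linear dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a centered $p\times n$ data matrix whose entries are arbitrary linear combinations of independent variables with uniformly integrable fourth powers. Assume only that $p=O(n)$ and that the covariance of $\operatorname{vec}Y$ has bounded norm. We prove that smooth linear spectral statistics of $YY^*/n$ are asymptotically Gaussian, with explicit mean and variance. No separability, commutativity, stationarity or decay of correlations is needed. This follows from a theorem that determines the limit law for general Hermitian matrices $A_0+\sum x_\alpha A_\alpha$ and for polynomials in such matrices.

## 1. Introduction

Let $S=YY^*/n$. Inference based on $\operatorname{tr}f(S)$ requires a limit law whose mean and variance are known up to $o(1)$.

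**Previous results.** For independent columns, such laws are due to Bai and Silverstein [2], with extensions in [4, 18, 20, 21, 23]. Bai, Li and Pan [1] took up the problem for dependent samples and solved it for separable covariance and fourth moment 3; see also [16]. The strongest results we know in this direction are the following.

- Ren, Han, Yang and Chen [22] treat separable covariance with a general fourth moment.
- Hazarika and Paul [12] treat a fixed number of independent separable components, with commuting covariance factors and Gaussian fourth moment.

For Gaussian matrices with general covariance, Chatterjee [7] gives normal approximation but does not identify the mean or variance. The variance is known for Gaussian matrices with a fixed number of blocks [8] and for polynomials in a Wigner matrix and a diagonal matrix [5].

Erdős and Lee [10] prove a mesoscopic CLT for correlated matrices. They assume all moments, a nondegenerate covariance, summable correlations, and dependence neighborhoods of size at most $N^{1/2-\mu}$. They leave the macroscopic problem aside. Their variance kernel is closely related to the determinants below.

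**What is new.** We solve the macroscopic problem for every linear dependence structure with bounded covariance. The deterministic part of the matrix is arbitrary. We obtain:

- the variance, in terms of two determinants on $\mathbb C^N\otimes\mathbb C^N$;
- the mean up to $o(1)$, including third-cumulant terms of orders $\sqrt N$ and $1$ that separable models do not show;
- the limit law even when it is not Gaussian.

The results cover all Gaussian data with bounded covariance, and all linear time series with bounded spectral density and independent innovation coordinates. The dependence must be linear, so our model does not contain that of [10]. Complex innovations are covered when their real and imaginary parts are independent.

## 2. Results

Traces are unnormalized, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ is the Euclidean norm of the entries of a matrix or tensor. Let
$$W=\sum_{\alpha\in I}x_\alpha A_\alpha ,\qquad a_\alpha=\|A_\alpha\|_2,$$
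where the $A_\alpha$ are nonzero deterministic Hermitian $N\times N$ matrices. Everything may depend on $N$ except a constant $K$. We assume:

**(A1)** $\|\sum t_\alpha A_\alpha\|_2^2\le K^2|t|^2/N$ for all $t\in\mathbb R^I$. Equivalently, $\|\operatorname{Cov}(\operatorname{vec}W)\|\le K^2/N$.

**(A2)** The $x_\alpha$ are real and independent, with $Ex_\alpha=0$, $Ex_\alpha^2=1$ and $Ex_\alpha^4\le K$. For every $\varepsilon>0$,
$$\sum_\alpha a_\alpha^4\,E\big[x_\alpha^4\mathbf 1(a_\alpha|x_\alpha|>\varepsilon)\big]\to0 .$$

By (7) below, the last condition holds if the $x_\alpha^4$ are uniformly integrable. Put $\kappa_{3\alpha}=Ex_\alpha^3$ and $\kappa_{4\alpha}=Ex_\alpha^4-3$. We take $I$ finite. Countable $I$ follows by approximation at each fixed $N$, since $\sum a_\alpha^2\le K^2N$.

### The mean and covariance kernels

Let $\mathbb H$ be the set of $N\times N$ matrices $Z$ for which $\operatorname{Im}Z=(Z-Z^*)/2i$ is positive or negative definite. Put
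$$\eta(Z)=\min\{1,\lambda_{\min}(|\operatorname{Im}Z|)\},\qquad G=(Z-W)^{-1},\qquad \mathcal S[B]=\sum_\alpha A_\alpha BA_\alpha .$$
Let $W_{\rm free}=\sum A_\alpha\otimes s_\alpha$, where $(s_\alpha)$ is a free semicircular family with trace $\tau$. The matrix $M(Z)=(\mathrm{id}\otimes\tau)(Z-W_{\rm free})^{-1}$ is the unique solution of
$$M^{-1}=Z-\mathcal S[M]\tag{1}$$
whose imaginary part has the sign opposite to that of $Z$ [11, 13]. Both $\|G\|$ and $\|M\|$ are at most $1/\eta$.

Write $\partial_B$ for the derivative in $Z$ in the direction $B$, and $\partial$ when $B$ is the identity. A tilde denotes evaluation at a second point $\tilde Z$. Define
$$P_\alpha=MA_\alpha,\qquad t_{k\alpha}=\operatorname{tr}P_\alpha^k,\qquad D=\sum_\alpha\kappa_{3\alpha}A_\alpha MA_\alpha MA_\alpha,$$
$$\mathsf P=\sum_\alpha P_\alpha\otimes\tilde P_\alpha,\qquad \mathsf Q=\sum_\alpha P_\alpha\otimes\tilde P_\alpha^{\,T},\qquad \Pi(u\otimes v)=v\otimes u .$$
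The covariance kernel is
$$\begin{aligned}\mathcal C(Z,\tilde Z)={}&-\log\det(1-\mathsf P)-\log\det(1-\mathsf Q)-\operatorname{tr}\mathsf P-\tfrac12\operatorname{tr}\mathsf P^2\\&+\tfrac12\sum_\alpha\kappa_{3\alpha}(t_{1\alpha}\tilde t_{2\alpha}+t_{2\alpha}\tilde t_{1\alpha})+\tfrac14\sum_\alpha\kappa_{4\alpha}t_{2\alpha}\tilde t_{2\alpha}.\end{aligned}\tag{2}$$
The bias kernel, with $\mathsf P$ evaluated at $\tilde Z=Z$, is
$$\mathcal B(Z)=\tfrac12\operatorname{tr}\big[\Pi(\log(1-\mathsf P)+\mathsf P)\big]-\tfrac13\sum_\alpha\kappa_{3\alpha}t_{3\alpha}-\tfrac14\sum_\alpha\kappa_{4\alpha}t_{4\alpha}+\tfrac12\operatorname{tr}(D\,\partial_DM).\tag{3}$$
Logarithms are defined by their power series, which converge by Lemma 5.

### The main theorem

Let $\nu=\nu_N$ be a complex measure on $\mathbb H$ whose image under $Z\mapsto Z^*$ is $\bar\nu$. Suppose that $\sup_N\int\eta^{-r}d|\nu|<\infty$ for every $r\ge0$. We call the real random variable
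$$F=\int\operatorname{tr}G(Z)\,d\nu(Z)$$
an *admissible statistic*. Write $\nu[h]=\int\partial h\,d\nu$ and set
$$m=\int\operatorname{tr}M\,d\nu+\nu[\mathcal B],\qquad V=\iint\partial\tilde\partial\,\mathcal C\,d\nu\,d\nu,\qquad \ell_\alpha=-\nu[t_{1\alpha}].\tag{4}$$
These numbers are real, because taking adjoints of $Z$ and $\tilde Z$ conjugates every term.

**Theorem 1.** *Assume (A1) and (A2), and let $F$ be admissible. Then $V$ and $|\ell|^2=\sum\ell_\alpha^2$ are bounded, $EF=m+o(1)$, and for every real $s$,*
$$Ee^{is(F-m)}=e^{-s^2(V-|\ell|^2)/2}\;Ee^{is\,\ell\cdot x}+o(1).\tag{5}$$

Thus $F-m$ is asymptotically $\mathcal N(0,V)$, in the sense of characteristic functions, if and only if $\ell\cdot x$ is asymptotically $\mathcal N(0,|\ell|^2)$. This holds if $x$ is Gaussian or if $\max|\ell_\alpha|\to0$. Since $|\ell_\alpha|\le C\operatorname{tr}|A_\alpha|$, it holds whenever $\max\operatorname{rank}A_\alpha=o(N)$. Joint limits follow by linearity in $\nu$.

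### Linear spectral statistics

A real $f\in C_c^\infty(\mathbb R)$ has an extension $f^\sharp\in C_c^\infty(\mathbb C)$ with $f^\sharp(\bar z)=\overline{f^\sharp(z)}$ and $|\partial_{\bar z}f^\sharp|\le C_r|\operatorname{Im}z|^r$ for all $r$. For $f$ supported in a fixed interval, $f^\sharp$ can be chosen linear in $f$, with $C_r$ controlled by finitely many derivatives of $f$ [9, Ch. 8].

**Theorem 2.** *Assume (A1) and (A2). Let $H=A_0+W$, where $A_0$ is any deterministic Hermitian matrix. Let $\rho$ be the spectral distribution of $A_0+W_{\rm free}$.*

*(a) For real $f\in C_c^\infty$, the statistic $\operatorname{tr}f(H)$ is admissible. Its measure $\nu$ is the image of $-\pi^{-1}\partial_{\bar z}f^\sharp\,d^2z$ under $z\mapsto z-A_0$. Theorem 1 holds with $m=N\int f\,d\rho+\nu[\mathcal B]$.*

*(b) For each $\varepsilon>0$, with probability tending to one, every eigenvalue of $H$ is within $\varepsilon$ of $\operatorname{supp}\rho$.*

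*(c) If the limits in (a) are Gaussian for all $f\in C_c^\infty$, then for real $f\in C_c^2$ the variables $\operatorname{tr}f(H)-E\operatorname{tr}f(H)$ are tight and all their limit laws are Gaussian.*

By (b), if the supports of $\rho$ lie in a fixed compact set, the limit law (5) needs $f$ to be smooth only near that set.

**Corollary 3 (dependent data).** *Let $Y=\mu+\sum x_\alpha\Gamma_\alpha$, with deterministic $p\times n$ matrices $\mu,\Gamma_\alpha$ and $p=O(n)$. Let the $x_\alpha$ be independent, real and standardized, with uniformly integrable fourth powers. Suppose $\|\operatorname{Cov}(\operatorname{vec}Y)\|$ is bounded. Then Theorem 2 applies to*
$$\operatorname{tr}f(S)=\tfrac12\operatorname{tr}f(H^2)+\tfrac{p-n}2f(0),\qquad H=\frac1{\sqrt n}\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.$$
*If $\mu=0$, then $t_{1\alpha}=t_{3\alpha}=0$. The limit is then always Gaussian, with bounded bias and variance given by (2)–(4).*

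For the last result, let $X=X_0+\sum x_\alpha X_\alpha$ be $N\times N$ and not necessarily Hermitian. Assume $\|X_0\|\le K$, and assume (A1) and (A2) for the $X_\alpha$. Split $X$ into four blocks, with square diagonal blocks, and put
$$\Theta=X_{11}-X_{12}X_{22}^{-1}X_{21}.$$
Define $\Theta_{\rm free}$ by replacing each $x_\alpha$ with $s_\alpha$.

**Theorem 4.** *Suppose that $\|X_{22}^{-1}\|\le K$ and $\|(z-\Theta)^{-1}\|\le K/|\operatorname{Im}z|$ for all nonreal $z$, both in the free model and with probability tending to one. Let $f$ be real and smooth. Then $\sum_if(\lambda_i(\Theta))$ equals an explicit admissible statistic with probability tending to one. Its leading term $\int\operatorname{tr}M\,d\nu$ is the integral of $f$ against the unnormalized spectral (Brown) measure of $\Theta_{\rm free}$.*

*This applies to every fixed self-adjoint polynomial in matrices of the same type as $X$ and their adjoints. If such a polynomial is even in $x$, then $\ell=0$.*

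In particular, Theorem 4 covers $YTY^*/n$ with $Y$ centered and $T$ bounded, Hermitian and possibly indefinite, as in [1]. It also covers the squared singular values of sample autocovariance matrices.

## 3. Preliminaries

Let $\eta$ denote $\eta(Z)$, or $\min\{\eta(Z),\eta(\tilde Z)\}$ when two points are involved. For quantities depending on these points, $a\lesssim b$ and $a=O(b)$ mean $|a|\le C\eta^{-C}b$, with $C$ independent of $N,Z,\tilde Z$.

Suppose $h$ is analytic on $\mathbb H$, takes values in a Banach space, and satisfies $\|h\|\lesssim b$. Cauchy's estimate on the disc $Z+sB$, $|s|\le\eta/(2\|B\|)$, gives
$$\|\partial_Bh\|\lesssim b\|B\|,\qquad\text{and hence}\qquad\|\nu[h]\|\le Cb.$$
We use this throughout, including for $L^q$ and $\ell^2$ norms.

The Gram matrix of the $A_\alpha$ is real, so (A1) also holds for complex $t$. Taking adjoints and tensor products gives
$$\Big\|\sum_\alpha A_\alpha\otimes v_\alpha\Big\|_2^2\le\frac{K^2}N\sum_\alpha\|v_\alpha\|_2^2,\qquad\sum_{w\in I^k}\big|\langle\Xi,A_{w_1}\otimes\dots\otimes A_{w_k}\rangle\big|^2\le\Big(\frac{K^2}N\Big)^k\|\Xi\|_2^2\tag{6}$$
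for arbitrary tensors $v_\alpha$ and $\Xi$. Take $k=1$ and $\Xi=e_iu^*$, and sum over $i$. This gives $\sum|A_\alpha u|^2\le K^2|u|^2$. Consequently
$$a_\alpha^2\le\frac{K^2}N,\qquad\sum A_\alpha^2\le K^2,\qquad\sum a_\alpha^4\le K^4,\qquad\Big\|\sum A_\alpha\otimes A_\alpha\Big\|_2\le K^2.\tag{7}$$
In particular, $\sum\|BA_\alpha\|_2^2$ and $\sum\|A_\alpha B\|_2^2$ are at most $K^2\|B\|_2^2$, and $\|\sum A_\alpha B_\alpha A_\alpha\|\le K^2\max\|B_\alpha\|$.

Write $\nabla_\alpha$ for the derivative in $x_\alpha$. Let $L=\operatorname{tr}\log(Z-W)$, with the principal branch. Then
$$F=\nu[L],\qquad\nabla_\alpha^kL=-(k-1)!\operatorname{tr}(GA_\alpha)^k.\tag{8}$$
The Hessian of $L$ in a direction $v$ is $-\operatorname{tr}(G\sum v_\alpha A_\alpha)^2$. Hence, for all $x\in\mathbb R^I$,
$$|\nabla F|\le C,\quad\|\nabla^2F\|\le\frac CN,\quad|\nabla_\alpha F|\le C\sqrt N a_\alpha,\quad|\nabla_\alpha^kF|\le Ca_\alpha^k\quad(2\le k\le5).\tag{9}$$
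We also have
$$\|D\|\lesssim N^{-1/2},\qquad\|D\|_2\lesssim1,\qquad|\operatorname{tr}(B'\partial_BM)|\lesssim\|B\|_2\|B'\|_2.\tag{10}$$
The last bound follows from $\partial_BM=-(\mathrm{id}\otimes\tau)(G_{\rm free}BG_{\rm free})$, where $G_{\rm free}=(Z-W_{\rm free})^{-1}$.

**Lemma 5.** *The spectral radii of $\mathsf P$ and $\mathsf Q$ are at most $\theta=K^2/(K^2+\eta^2)$. For $j\ge2$, the traces $\operatorname{tr}\mathsf P^j$, $\operatorname{tr}\mathsf Q^j$ and, when $\tilde Z=Z$, $\operatorname{tr}\Pi\mathsf P^j$ are $O(\theta^{j-2})$, uniformly in $j$.*

*Proof.* Suppose $\operatorname{Im}Z>0$; the other sign is symmetric. Put $\Lambda=-\operatorname{Im}M>0$. By (1), $\Lambda=M(\operatorname{Im}Z+\mathcal S[\Lambda])M^*$. Since $\mathcal S[\Lambda]\le K^2\eta^{-2}\operatorname{Im}Z$, we obtain $\sum P_\alpha\Lambda P_\alpha^*\le\theta\Lambda$.

Iterating gives $\sum_{w\in I^j}\|P_{w_1}\cdots P_{w_j}\|_2^2\le c\,\theta^j$ with $c$ independent of $j$, and likewise at $\tilde Z$. By Cauchy–Schwarz, $\|\mathsf P^j\|_2$ and $\|\mathsf Q^j\|_2$ are at most $c'\theta^j$. This bounds the spectral radii.

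The eigenvalues of either operator satisfy $\sum|\lambda_i|^2\lesssim1$, by Schur's inequality and (7). Finally, $\Pi$ commutes with $\mathsf P$ when $\tilde Z=Z$, so $\operatorname{tr}\Pi\mathsf P^j=\sum\pm\lambda_i^j$. ∎

By (6), $\sum|t_{1\alpha}|^2\lesssim1$. Also $|t_{k\alpha}|\lesssim a_\alpha^k$ for $k=2,3,4$. So $V$ and $|\ell|$ are bounded. Every term of (3) is $O(1)$, except that the term containing $t_{3\alpha}$ is $O(\sqrt N)$.

## 4. The Gaussian case

In this section $x$ is standard Gaussian. Let $\mathcal B_0,\mathcal C_0,m_0,V_0$ be the quantities (2)–(4) with $\kappa_3=\kappa_4=0$. Put $\Delta=G-EG$. Covariances are bilinear.

Bandeira, Boedihardjo and van Handel [3, Theorem 2.8] prove that
$$\|EG-M\|\le\|\operatorname{Cov}(\operatorname{vec}W)\|\,\Big\|\sum A_\alpha^2\Big\|\,\|(\operatorname{Im}Z)^{-5}\|.$$
Hence
$$\|EG-M\|\lesssim N^{-1}.\tag{11}$$
By (6), for deterministic $B$,
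$$|\nabla\operatorname{tr}BG|^2=\sum_\alpha|\operatorname{tr}GBGA_\alpha|^2\lesssim\|B\|_2^2/N.\tag{12}$$

The Hermite expansion gives
$$E[\Delta\otimes\tilde\Delta]=\sum_{k\ge1}\mathsf C_k,\qquad\mathsf C_k=\frac1{k!}\sum_{w\in I^k}E\nabla_wG\otimes E\nabla_w\tilde G,$$
where $\nabla_w=\nabla_{w_1}\cdots\nabla_{w_k}$. For $|c_k|\le1$,
$$\Big\|\sum_{k>r}c_k\mathsf C_k\Big\|_2\lesssim\frac1r,\quad\text{uniformly in }r.\tag{13}$$
Indeed, the Hermite components of degree above $r$ of a function $h$ have total squared norm at most $E|\nabla h|^2/r$. By (12), the tensor in (13) is therefore a bilinear form of norm $O(1/(rN))$ on a space of dimension $N^2$. Its Euclidean norm is at most $N$ times that.

For $w\in I^k$, write $M_w=MA_{w_1}M\cdots A_{w_k}M$, and define $G_w$ in the same way. Let $\bar w$ be $w$ reversed. The next lemma shows that only two of the $k!$ orderings in $\mathsf C_k$ survive.

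**Lemma 6.** *For fixed $k\ge1$,*
$$\Big\|\mathsf C_k-\sum_{w\in I^k}M_w\otimes\tilde M_w-\mathbf 1_{k\ge2}\sum_{w\in I^k}M_w\otimes\tilde M_{\bar w}\Big\|_2\lesssim N^{-1/2}.$$

*Proof.* Let $\pi w=(w_{\pi(1)},\dots,w_{\pi(k)})$. Since $\nabla_wG=\sum_{\pi\in S_k}G_{\pi w}$, we have
$$\mathsf C_k=\sum_{\pi\in S_k}\sum_wEG_w\otimes E\tilde G_{\pi w}.$$

*Replacing $G$ by $M$.* By (11), (12) and the Poincaré inequality, $E|\operatorname{tr}B(G-M)|\lesssim1$ whenever $\|B\|\lesssim1$. Let $G'$ be an independent copy of $G$. For fixed $j$,
$$\|EG^{\otimes j}-M^{\otimes j}\|_2^2=E\langle G,G'\rangle^j-2\operatorname{Re}E\langle G,M\rangle^j+\langle M,M\rangle^j\lesssim N^{j-1},$$
because the three inner products are $O(N)$ and differ by $O(1)$ in $L^1$.

Let $U$ and $U_0$ be the $N^2\times|I|^k$ matrices with columns $EG_w$ and $M_w$. Apply (6) to each row and use the last bound with $j=k+1$. This gives $\|U-U_0\|_2\lesssim1$. Also by (6),
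$$\sum_w|\operatorname{tr}BG_w|^2\le(K^2/N)^k\|GBG\|_2^2\|G\|_2^{2k-2}\lesssim\|B\|_2^2/N,$$
and the same holds with $M$. So $\|U\|,\|U_0\|\lesssim N^{-1/2}$. For any permutation matrix $\Sigma$ it follows that
$$\|U\Sigma\tilde U^T-U_0\Sigma\tilde U_0^T\|_2\lesssim N^{-1/2}.$$
We may therefore replace $EG_w\otimes E\tilde G_{\pi w}$ by $M_w\otimes\tilde M_{\pi w}$.

*Removing the other permutations.* Apart from a factor $M\otimes\tilde M$, the tensor $\sum_wM_w\otimes\tilde M_{\pi w}$ is a contraction of $k$ copies of the four-index tensor $\mathsf P$, one for each letter $w_j$. No copy is contracted with itself. Copies $j$ and $j'$ share one index if $|j-j'|=1$, and one index if they are adjacent in the list $\pi(1),\dots,\pi(k)$.

If $\pi$ is neither the identity nor the reversal, some pair $j,j+1$ is not adjacent in this list. These two copies share exactly one index. By (6) and (7), their contraction satisfies
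$$\Big\|\sum_{\alpha,\beta}P_\alpha P_\beta\otimes\tilde P_\alpha\otimes\tilde P_\beta\Big\|_2^2\lesssim N^{-2}\sum_{\alpha,\beta}\|A_\alpha MA_\beta\|_2^2\lesssim N^{-1}.$$
Attach the remaining copies one at a time, each time summing over all shared indices. By Cauchy–Schwarz, each step multiplies the norm by at most $\|\mathsf P\|_2\lesssim1$. So this $\pi$ contributes $O(N^{-1/2})$. ∎

**Proposition 7.** *For Gaussian $x$, $Ee^{iF}=e^{im_0-V_0/2}+o(1)$.*

*Proof.* **Variance.** Put $\mathsf A=\sum A_\beta\otimes A_\beta$ and $\mathsf C_0=EG\otimes E\tilde G$. The Hermite expansion and (8) give
$$\operatorname{Cov}(L,\tilde L)=\sum_{k\ge0}\frac{\operatorname{tr}(\mathsf C_k\mathsf A)}{k+1}.$$
By (6) and (11), $\operatorname{tr}(\mathsf C_0\mathsf A)=\operatorname{tr}\mathsf P+O(1/N)$. For $k\ge1$, Lemma 6 and (7) give
$$\operatorname{tr}(\mathsf C_k\mathsf A)=\operatorname{tr}\mathsf P^{k+1}+\mathbf 1_{k\ge2}\operatorname{tr}\mathsf Q^{k+1}+O(N^{-1/2}).$$
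Since $\operatorname{tr}\mathsf Q^j=\operatorname{tr}\mathsf P^j$ for $j=1,2$, the main terms sum to $\mathcal C_0$.

Control the terms $k>r$ by (13) and Lemma 5. The total error is at most
$$C\eta^{-C}r^{-1}+C_r\eta^{-C_r}N^{-1/2}.$$
Apply $\nu[\cdot]$ in both variables, let $N\to\infty$, and then let $r\to\infty$. We obtain $\operatorname{Var}F=V_0+o(1)$.

**Mean.** Gaussian integration by parts gives $Z\,EG=1+E[\mathcal S[G]G]$. Put $R=EG-M$. By (1),
$$R-M\mathcal S[R]M=M\mathcal S[R]R+M\,E[\mathcal S[\Delta]\Delta].$$
Let $B=1-\mathcal S[\partial M]$. Then $\|B\|\lesssim1$, and differentiating (1) gives $MBM=-\partial M$. Multiply the last display by $B$ and take the trace. The left side becomes $\operatorname{tr}R$. By (11),
$$\operatorname{tr}R=\sum_{k\ge1}\lambda(\mathsf C_k)+O(1/N),\qquad\lambda(X\otimes X')=\sum_\beta\operatorname{tr}(BMA_\beta XA_\beta X'),\tag{14}$$
where now $\tilde Z=Z$. The coefficients of the functional $\lambda$ are a rearrangement of those of $(BM\otimes1)\mathsf A$. So $\lambda$ has norm $O(1)$, and Lemma 6 applies.

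Write $P_w=P_{w_1}\cdots P_{w_k}$. The identity permutation contributes
$$\sum_w\lambda(M_w\otimes M_w)=-\sum_{\beta,w}\operatorname{tr}\big((\partial P_\beta)P_wP_\beta P_w\big)=-\frac{\partial\operatorname{tr}\Pi\mathsf P^{k+1}}{2(k+1)}.$$
Here we used $\operatorname{tr}\Pi\mathsf P^{k+1}=\sum_{\beta,w}\operatorname{tr}(P_\beta P_w)^2$, whose $2(k+1)$ factors contribute equally to the derivative.

For $k\ge2$, the reversal contributes
$$\sum_\beta\operatorname{tr}\big(BMA_\beta\,\Phi^k[MA_\beta M]\big),\qquad\Phi[X]=M\mathcal S[X]M.$$
This is the trace, on the space of matrices, of $\Phi^k$ composed with the operator $X\mapsto\sum_\beta MA_\beta M\operatorname{tr}(BMA_\beta X)$. That operator has norm $O(1/N)$ by (6). By (7), $\Phi$ has Hilbert–Schmidt norm $O(1)$, so $\Phi^k$ has trace norm $O(1)$. The contribution is therefore $O(1/N)$.

The main terms of (14) sum to $\partial\mathcal B_0$. Treating the tails as before gives $EF=m_0+o(1)$.

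**Normality.** We use Chatterjee's argument [7]. Let $x'$ be an independent copy of $x$, and put
$$\zeta=\int_0^1\nabla F(x)\cdot\nabla F\big(ux+\sqrt{1-u^2}\,x'\big)\,du.$$
The Gaussian covariance identity gives $E\zeta=\operatorname{Var}F$ and
$$\frac d{ds}Ee^{is(F-EF)}=-sE\big[\zeta e^{is(F-EF)}\big].$$
By (9), $\zeta$ is $C/N$-Lipschitz in $(x,x')$, so $\operatorname{Var}\zeta\le C/N^2$. Replace $\zeta$ by its mean and solve the differential equation. ∎

## 5. Proof of Theorem 1

We compare with the Gaussian case, in the spirit of [1, 18]. The main difficulty is the third-order term, which can have size $\sqrt N$ and must be computed up to $o(1)$.

### 5.1 Truncation

Suppose the cumulants are changed by bounded amounts $\delta\kappa$ with
$$\sum_\alpha\big(a_\alpha^3|\delta\kappa_{3\alpha}|+a_\alpha^4|\delta\kappa_{4\alpha}|\big)\to0.\tag{15}$$
Then $m$ and $V$ change by $o(1)$. For $m$, use (10) and $\|\delta D\|_2\lesssim\sum a_\alpha^3|\delta\kappa_{3\alpha}|$. For $V$, use Cauchy–Schwarz and $\sum|t_{1\alpha}|^2\lesssim1$.

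Put $b_\alpha=a_\alpha/\varepsilon$ and $\gamma_\alpha=E[x_\alpha^4\mathbf 1(b_\alpha|x_\alpha|>1)]$. By (A2), we can let $\varepsilon=\varepsilon_N\to0$ so slowly that $\varepsilon\ge N^{-1/4}$ and $\sum b_\alpha^4\gamma_\alpha\to0$. Let $x'_\alpha=x_\alpha\mathbf 1(b_\alpha|x_\alpha|\le1)$, and let $\hat x_\alpha$ be its standardization.

For $1\le k\le4$, the $k$th moments of $x_\alpha$ and $x'_\alpha$ differ by at most $b_\alpha^{4-k}\gamma_\alpha$. It follows that
$$\mathbb P(x\ne x')+E|\hat x-x'|^2\le C\sum b_\alpha^4\gamma_\alpha\to0,\qquad|\delta\kappa_{3\alpha}|\le Cb_\alpha\gamma_\alpha,\qquad|\delta\kappa_{4\alpha}|\le C\gamma_\alpha.$$
So (15) holds. Both $F$ and $\ell\cdot x$ are $C$-Lipschitz, so it suffices to prove (5) for $\hat x$, which satisfies $a_\alpha|\hat x_\alpha|\le3\varepsilon$.

After renaming $\varepsilon$, we may assume that $x$ is *reduced*: each $x_\alpha$ either is standard Gaussian or satisfies $a_\alpha|x_\alpha|\le\varepsilon$.

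We use the Bernoulli interpolation of [15]. Independently for each $\alpha$, let $y_\alpha$ have the law of $x_\alpha$ with probability $t$, and be standard Gaussian otherwise. Then $Ey_\alpha^4+a_\alpha^2Ey_\alpha^6\le C$. Below, $G$ and $F$ are evaluated at $y$, $\Delta=G-EG$, and all estimates are uniform in $t\in[0,1]$. The symbols $\kappa_{3\alpha},\kappa_{4\alpha}$ still refer to $x$.

### 5.2 Concentration and interpolation

**Lemma 8.** *Let the $y_\alpha$ be any independent standardized variables with bounded fourth moments. If*
$$|h(y+\delta e_\alpha)-h(y)|\le(|\delta|+\delta^2)u_\alpha(y)\quad\text{for all }y,\delta,\alpha,$$
*then $E|h-Eh|^2\le CE\sum u_\alpha^2$. If $a_\alpha^2Ey_\alpha^6\le C$, the hypothesis may carry an extra factor $1+a_\alpha|\delta|$.*

*Proof.* Let $v_\alpha$ be the variance of $h$ given all coordinates except $y_\alpha$. Let $y'_\alpha$ be an independent copy of $y_\alpha$. For every value of $y_\alpha$,
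$$v_\alpha\le E'|h(y+(y'_\alpha-y_\alpha)e_\alpha)-h(y)|^2.$$
On the event $|y_\alpha|\le2$, the right side is at most $Cu_\alpha(y)^2$. This event has probability at least $3/4$ and is independent of $v_\alpha$. So $Ev_\alpha\le CEu_\alpha^2$. Now apply the Efron–Stein inequality. ∎

Let $G^\delta=G(y+\delta e_\alpha)$. The increment of $G$ is
$$U=G^\delta-G=\delta G^\delta A_\alpha G=\delta GA_\alpha G+\delta^2GA_\alpha G^\delta A_\alpha G.$$
Put $u_\alpha(B)=|\operatorname{tr}GBGA_\alpha|+\eta^{-1}a_\alpha\|GBGA_\alpha\|_2$. By (6) and (7),
$$\|U\|_2\lesssim|\delta|a_\alpha,\qquad|\operatorname{tr}BU|\le(|\delta|+\delta^2)u_\alpha(B),\qquad\sum_\alpha u_\alpha(B)^2\lesssim\frac{\|B\|_2^2}N.\tag{16}$$
These bounds are pointwise, so $B$ may depend on $y$.

**Lemma 9.** *For deterministic $B$ and $2\le q\le4$, $E|\operatorname{tr}B\Delta|^q\lesssim\|B\|_2^q/N$. Moreover $\|E\Delta^{\otimes2}\|_2\lesssim1$ and $\|E\Delta^{\otimes3}\|_2\lesssim N^{1/4}$.*

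*Proof.* Take $\|B\|_2=1$ and $h=\operatorname{tr}B\Delta$. Lemma 8 and (16) give the case $q=2$. The increment of $|h|^2$ is at most
$$|\operatorname{tr}BU|\,(2|h|+\|U\|_2)\lesssim(|\delta|+\delta^2)(1+a_\alpha|\delta|)(1+|h|)u_\alpha(B).$$
So $\operatorname{Var}|h|^2\lesssim1/N$. This gives $q=4$, and Hölder's inequality gives the rest.

For an independent copy $\Delta'$, we have $\|E\Delta^{\otimes q}\|_2^2=E\langle\Delta,\Delta'\rangle^q$. Condition on $\Delta'$ and use $\|\Delta'\|_2\lesssim\sqrt N$. ∎

Let $\sum'$ denote summation over the non-Gaussian coordinates of $x$.

**Lemma 10.** *Let $h$ be smooth and bounded, with bounded derivatives. Suppose $|\nabla_\alpha^5h|\le R_\alpha(1+a_\alpha|y_\alpha|)^5$, where $R_\alpha$ does not depend on $y_\alpha$. Then*
$$\Big|\frac d{dt}Eh-{\sum}'E\Big[\frac{\kappa_{3\alpha}}6\nabla_\alpha^3h+\frac{\kappa_{4\alpha}}{24}\nabla_\alpha^4h\Big]\Big|\le C\varepsilon{\sum}'\frac{ER_\alpha}{a_\alpha}.$$

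*Proof.* Let $\varphi_\alpha$ be $h$ as a function of its $\alpha$th coordinate, and let $g$ be standard Gaussian. The derivative in $t$ is $\sum'E[\varphi_\alpha(x_\alpha)-\varphi_\alpha(g)]$. Given the other coordinates, Taylor's theorem makes the summand equal to
$$\frac{\kappa_{3\alpha}}6\varphi_\alpha'''(0)+\frac{\kappa_{4\alpha}}{24}\varphi_\alpha''''(0)$$
up to an error $CR_\alpha E|x_\alpha|^5$. Since $Ey_\alpha=0$, replacing these derivatives at $0$ by their means at $y_\alpha$ costs at most $CR_\alpha$. Finally, $1\le E|x_\alpha|^5\le C\varepsilon/a_\alpha$. ∎

### 5.3 The third-order term

For a matrix $X$, define
$$D(X)=\sum\kappa_{3\alpha}A_\alpha XA_\alpha XA_\alpha,\qquad T(X)=\sum\kappa_{3\alpha}\operatorname{tr}(XA_\alpha)^3.$$
Thus $D=D(M)$. As in (10), $\|D(X)\|_2\le C\|X\|^2$.

**Lemma 11.** *We have $\|EG-M\|_2\lesssim1$ and*
$$E\big|T(G)-T(M)+3t\operatorname{tr}(D\,\partial_DM)\big|\lesssim N^{-1/4}.$$

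*Proof.* For $k\ge2$, $\nabla_\alpha^k\operatorname{tr}BG=k!\operatorname{tr}BG(A_\alpha G)^k=O(\|B\|a_\alpha^k)$. Lemma 10 and (7) give
$$\frac d{dt}E\operatorname{tr}BG=E\operatorname{tr}\big(BG\,D(G)\,G\big)+O(\|B\|)=-\tfrac13\partial_BET(G)+O(\|B\|).\tag{17}$$
The middle expression is $O(\|B\|_2)$. Integrating from $t=0$ and using (11) proves the first claim.

By Cauchy–Schwarz and (7),
$$\sum_\alpha|\operatorname{tr}(X_1A_\alpha X_2A_\alpha X_3A_\alpha)|\le CN^{-1/2}\|X_1\|_2\|X_2\|_2\|X_3\|.$$
Hence, for any matrices with $\|X\|,\|U\|\lesssim1$,
$$T(X+U)=T(X)+3\operatorname{tr}(UD(X))+O(N^{-1/2}\|U\|_2^2).\tag{18}$$
Apply (18) to the increments of $G$, and use (16) with $B=D(G)$. Lemma 8 then gives $E|T(G)-ET(G)|^2\lesssim1/N$.

Next,
$$ET(G)-T(EG)=3\sum\kappa_{3\alpha}E\operatorname{tr}\big(\Delta A_\alpha\Delta A_\alpha(EG)A_\alpha\big)+\sum\kappa_{3\alpha}E\operatorname{tr}(\Delta A_\alpha)^3.$$
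These sums pair $E\Delta^{\otimes2}$ and $E\Delta^{\otimes3}$ with rearrangements of
$$\sum\kappa_{3\alpha}A_\alpha\otimes A_\alpha(EG)A_\alpha\qquad\text{and}\qquad\sum\kappa_{3\alpha}A_\alpha^{\otimes3}.$$
Both tensors have norm $O(N^{-1/2})$ by (6) and (7). Lemma 9, (18) and the first claim now give
$$ET(G)=T(M)+3\operatorname{tr}\big(D(EG-M)\big)+O(N^{-1/4}).\tag{19}$$

In particular, the analytic function $ET(G)-T(M)$ is $O(1)$ on $\mathbb H$. Its derivative in the direction $B$ is therefore $O(\|B\|)$, and (17) becomes
$$\frac d{dt}E\operatorname{tr}BG=-\operatorname{tr}(D\,\partial_BM)+O(\|B\|).$$
Take $B=D$, whose operator norm is $O(N^{-1/2})$. Integrating and using (11) gives
$$\operatorname{tr}\big(D(EG-M)\big)=-t\operatorname{tr}(D\,\partial_DM)+O(N^{-1/2}).$$
Insert this into (19). ∎

### 5.4 The remaining terms

Lemmas 9 and 11, with (6) and (8), imply
$$|E\nabla F-\ell|^2\le C/N,\qquad E|\nabla_\alpha F-E\nabla_\alpha F|^q\le Ca_\alpha^q/N\quad(q=2,4).\tag{20}$$
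They also give $E|\operatorname{tr}B(G-M)|\lesssim\|B\|_2$. Taking $B=\sum c_\alpha A_\alpha$ for a deterministic vector $c$, we get
$$E|c\cdot(\nabla F-\ell)|\le C|c|/\sqrt N.\tag{21}$$

**Lemma 12.** *We have*
$$\sum_\beta E|\operatorname{tr}(GA_\beta)^2-t_{2\beta}|^2\lesssim N^{-1},\qquad\sum_\beta E|\operatorname{tr}(GA_\beta)^4-t_{4\beta}|\lesssim N^{-1/2}.$$

*Proof.* The increment of $\operatorname{tr}(GA_\beta)^2$ in coordinate $\alpha$ is $2\operatorname{tr}(UA_\beta GA_\beta)+\operatorname{tr}(UA_\beta)^2$. Use (16) for the first term. The second is $O(\delta^2\|A_\alpha GA_\beta\|_2^2)$, and $\sum_\alpha\|A_\alpha GA_\beta\|_2^4\lesssim a_\beta^4/N$ by (7). So the variance is $O(a_\beta^4/N)$ by Lemma 8. For the means, (6) with $k=2$ and Lemmas 9 and 11 give
$$\sum_\beta|E\operatorname{tr}(GA_\beta)^2-t_{2\beta}|^2\le CN^{-2}\|EG^{\otimes2}-M^{\otimes2}\|_2^2\lesssim N^{-1}.$$
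This proves the first bound.

Telescoping gives $|\operatorname{tr}(GA_\beta)^4-t_{4\beta}|\lesssim a_\beta^2\|A_\beta(G-M)A_\beta\|_2$. Applying Lemma 9 to each entry gives $E\|A_\beta\Delta A_\beta\|_2^2\lesssim a_\beta^4/N$. Also $\sum_\beta\|A_\beta(EG-M)A_\beta\|_2^2\lesssim1/N$ by (7) and Lemma 11. Cauchy–Schwarz gives the second bound. ∎

### 5.5 Conclusion

Replacing $\nu$ by $s\nu$, we may take $s=1$. Let $J=\{\alpha:|\ell_\alpha|>N^{-1/4}\}$, so that $|J|\le C\sqrt N$.

**First suppose that $x_\alpha$ is Gaussian for all $\alpha\in J$.** Abbreviate $F_k=\nabla_\alpha^kF$. By (20),
$${\sum}'E|F_1|^4\le CN^{-1/2}.\tag{22}$$

We apply Lemma 10 to $h=e^{iF}$. Let $d_\alpha$ be the value of $F_1$ at $y_\alpha=0$. By (9), $|F_1-d_\alpha|\le Ca_\alpha^2|y_\alpha|$. Hence we may take $R_\alpha=C(|d_\alpha|+a_\alpha)^5$, and (22) also holds for $d_\alpha$. Since $|d_\alpha|\le C\sqrt Na_\alpha$,
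$${\sum}'\frac{ER_\alpha}{a_\alpha}\le C\sqrt N{\sum}'E|d_\alpha|^4+C\sum a_\alpha^4\le C.$$
So the error in Lemma 10 is $o(1)$. The main terms involve
$$\nabla_\alpha^3h=(iF_3-3F_1F_2-iF_1^3)h,\qquad\nabla_\alpha^4h=(iF_4-3F_2^2-4F_1F_3-6iF_1^2F_2+F_1^4)h.$$
By (9), (22) and Cauchy–Schwarz, the sums $\sum'$ of $|F_1|^3$, $|F_1F_3|$, $|F_1^2F_2|$ and $|F_1|^4$ tend to zero in $L^1$.

Put $q_\alpha=-\nu[t_{2\alpha}]$, so that $\sum q_\alpha^2\le C$. Lemmas 11 and 12 and (21) give the following, with errors tending to zero in $L^1$:
$$\begin{aligned}\tfrac16\sum\kappa_{3\alpha}F_3&\approx\nu\big[-\tfrac13T(M)+t\operatorname{tr}(D\,\partial_DM)\big],&\qquad\sum\kappa_{3\alpha}F_1F_2&\approx\sum\kappa_{3\alpha}\ell_\alpha q_\alpha,\\ \tfrac1{24}\sum\kappa_{4\alpha}F_4&\approx-\tfrac14\sum\kappa_{4\alpha}\nu[t_{4\alpha}],&\sum\kappa_{4\alpha}F_2^2&\approx\sum\kappa_{4\alpha}q_\alpha^2.\end{aligned}$$
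Let $b(t)$ be the sum of the two approximations in the left column. It is real, and $\int_0^1b(t)\,dt=m-m_0$. Also
$$V-V_0=\sum\kappa_{3\alpha}\ell_\alpha q_\alpha+\tfrac14\sum\kappa_{4\alpha}q_\alpha^2.$$
Therefore $\psi(t)=Ee^{iF(y)}$ satisfies
$$\psi'(t)=\big(ib(t)-\tfrac12(V-V_0)\big)\psi(t)+o(1),$$
uniformly in $t$. Although $b$ may be large, it is real, so the integrating factor and its inverse are bounded. By Proposition 7,
$$Ee^{i(F(x)-m)}=e^{-V/2}+o(1).\tag{23}$$

**Now let $x$ be any reduced family.** Let $x^0$ be $x$ with the coordinates in $J$ set to zero. Taylor expansion at $x$, with (9) and (20), gives
$$E\Big|F(x)-F(x^0)-\sum_{\alpha\in J}\ell_\alpha x_\alpha\Big|\le C\sqrt{|J|/N}\to0.$$
The same holds when the coordinates in $J$ are replaced by Gaussians. That replacement satisfies (15), and (23) applies to the resulting family. Since $x^0$ is independent of the coordinates in $J$, comparing the two characteristic functions gives
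$$Ee^{i(F(x)-m)}=e^{-V/2}\prod_{\alpha\in J}e^{\ell_\alpha^2/2}Ee^{i\ell_\alpha x_\alpha}+o(1).$$
The corresponding product over $\alpha\notin J$ tends to 1, because $\sum_{\alpha\notin J}|\ell_\alpha|^3\le CN^{-1/4}$. This proves (5).

Finally, return to the original variables. Lemma 8 and (9) give $\operatorname{Var}F\le C$. The main term of (5) is $1+O(s^2)$ near $s=0$, uniformly in $N$. So $F-m$ is tight and all its limit laws are centered. Tightness and the variance bound make $F-m$ bounded in $L^2$, and hence $EF-m\to0$. ∎

## 6. Proofs of the other results

**Proof of Theorem 2.** Part (a) is the Cauchy–Pompeiu (Helffer–Sjöstrand) formula
$$f(\lambda)=-\frac1\pi\int\frac{\partial_{\bar z}f^\sharp(z)}{z-\lambda}\,d^2z,$$
applied to $H$ and to $A_0+W_{\rm free}$.

For (b) we use two known results about independent centered Hermitian $N\times N$ matrices $\xi_\alpha$.

- The noncommutative Rosenthal inequality [14] gives
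$$E\operatorname{tr}\Big(\sum\xi_\alpha\Big)^6\le C\operatorname{tr}\Big(\sum E\xi_\alpha^2\Big)^3+C\sum E\operatorname{tr}\xi_\alpha^6.$$
- Suppose $\|\xi_\alpha\|\le R$, and put $\sigma^2=\|\sum E\xi_\alpha^2\|$ and $v^2=\|\operatorname{Cov}(\operatorname{vec}\sum\xi_\alpha)\|$. By Brailovskaya and van Handel [6, Section 2], with probability $1-o(1)$ the spectrum of $A_0+\sum\xi_\alpha$ lies within
$$C\big((v\sigma)^{1/2}+R^{1/3}\sigma^{2/3}+R\big)\log N$$
of the spectrum of the free model with the same mean and covariance.

The truncation of Section 5.1 changes $W$ by $o(1)$ in norm, in probability. So assume $a_\alpha|x_\alpha|\le\varepsilon_N\to0$. Let $\check x_\alpha$ be the standardization of $x_\alpha\mathbf 1(|x_\alpha|\le N^{1/4})$, and put $r_\alpha=x_\alpha-\check x_\alpha$. Then $Er_\alpha^2\le CN^{-1/2}$, $Er_\alpha^4\le C$, and $a_\alpha|r_\alpha|=o(1)$ uniformly. The first result and (7) give
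$$E\Big\|\sum r_\alpha A_\alpha\Big\|^6\le CN^{-1/2}+o(1).$$
The second applies to $A_0+\sum\check x_\alpha A_\alpha$, with $R\le CN^{-1/4}$, $v\le KN^{-1/2}$ and $\sigma\le K$. The free spectrum equals $\operatorname{supp}\rho$ because $\tau$ is faithful. This proves (b).

For (c), the second derivative of $\delta\mapsto\operatorname{tr}f(H+\delta A_\alpha)$ is
$$\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}|(A_\alpha)_{ij}|^2$$
in an eigenbasis of $H+\delta A_\alpha$. It is therefore bounded by $\|f''\|_\infty a_\alpha^2$. Lemma 8, (6) and (7) give
$$\operatorname{Var}\operatorname{tr}f(H)\le C(\|f'\|_\infty^2+\|f''\|_\infty^2).$$
Approximating $f$ in $C^2$ by smooth functions thus approximates the centered statistic in $L^2$, uniformly in $N$. Pass to a diagonal subsequence and use that weak limits of Gaussian laws are Gaussian. ∎

**Proof of Corollary 3.** Take $N=p+n$. Then $\|\sum t_\alpha A_\alpha\|_2^2=\frac2n\|\sum t_\alpha\Gamma_\alpha\|_2^2$, so (A1) holds. If $\mu=0$, then $Z=z$ is scalar, and equation (1) is invariant under conjugation by $\operatorname{diag}(1_p,-1_n)$. By uniqueness, $M$ is block diagonal. So $P_\alpha$ is block off-diagonal, and its odd powers have trace zero. ∎

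**Proof of Theorem 4.** We combine linearization, as in [11], with Girko's Hermitization. Put
$$X(z)=X-\begin{pmatrix}z&0\\0&0\end{pmatrix},\qquad H(z)=\begin{pmatrix}0&X(z)\\X(z)^*&0\end{pmatrix}=A_0(z)+W.$$
The matrix $W$ does not depend on $z$, and it satisfies (A1) and (A2) with a larger constant. By Theorem 2(b), $\|X\|\le C$ with probability tending to one. We work on this event and on the event in the hypothesis. Then $\Theta$ is bounded, so we may assume that $f$ has compact support.

The Schur factorization writes $X(z)$ as $\operatorname{diag}(\Theta-z,X_{22})$ multiplied on each side by a unitriangular matrix that is bounded together with its inverse. For bounded $z$, the singular values of $X(z)$ therefore lie in $[c|\operatorname{Im}z|,C]$.

Using fixed cutoffs rescaled by $|\operatorname{Im}z|$, choose $g_z\in C_c^\infty$ equal to $\frac12\log|\lambda|$ for $\frac c2|\operatorname{Im}z|\le|\lambda|\le2C$. Each $C^r$ norm of $g_z$ grows at most polynomially in $1/|\operatorname{Im}z|$. We have
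$$\operatorname{tr}g_z(H(z))=\log|\det X_{22}|+\sum_i\log|\lambda_i(\Theta)-z|.$$

Let $\omega=\frac2\pi\partial_z\partial_{\bar z}\operatorname{Re}f^\sharp$. Green's formula gives $\int\omega\,d^2z=0$ and $\int\omega(z)\log|\lambda-z|\,d^2z=f(\lambda)$ for real $\lambda$. Hence
$$\sum_if(\lambda_i(\Theta))=\int\omega(z)\operatorname{tr}g_z(H(z))\,d^2z.$$
Represent each integrand by Theorem 2(a). Since $\omega$ vanishes to infinite order on the real axis, the resulting statistic is admissible. The same computation in the free model identifies the leading term. It uses the Fuglede–Kadison determinant, which is multiplicative, equals one on unitriangular matrices, and defines the Brown measure [19, Ch. 11].

A monomial $b_1\cdots b_k$ with $k\ge2$ is a Schur complement. Take $X_{11}=0$, the block row $X_{12}=(-b_1,0,\dots,0)$, and the block column $X_{21}$ with entries $0,\dots,0,b_k$. Let $X_{22}$ have identity blocks on its diagonal and $-b_2,\dots,-b_{k-1}$ just above it. Sums are obtained by taking direct sums of the blocks $X_{22}$, with affine terms placed in $X_{11}$. For a self-adjoint polynomial, the hypotheses then follow from Theorem 2(b).

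Finally, for such a polynomial, $\ell_\alpha$ is the derivative at $\delta=0$ of
$$\int\operatorname{tr}M(Z-\delta A_\alpha)\,d\nu=(\operatorname{tr}\otimes\tau)f\big(\Theta(s+\delta e_\alpha)\big),$$
an identity valid for small $\delta$. If $\Theta$ is even, the right side is even in $\delta$, because $(s_\alpha)$ and $(-s_\alpha)$ have the same law. So $\ell_\alpha=0$. ∎

## 7. Examples

**Time series.** Let the columns of $Y$ be $\sum_k\Psi_k\xi_{j-k}$ for $1\le j\le n$. Suppose the coordinates of the $\xi_j$ are i.i.d. and standardized, with finite fourth moment, and that $\sup_\theta\|\sum_k\Psi_ke^{ik\theta}\|\le C$. Parseval's identity bounds the covariance of $\operatorname{vec}Y$, so Corollary 3 applies. The $\Psi_k$ need not commute. For comparison, the limiting spectral distribution in [17] was obtained for simultaneously diagonalizable coefficients.

**The separable model.** Let $Y=T_2^{1/2}(x_{ij})T_1^{1/2}$ be real, with bounded $T_1,T_2\ge0$. Then $M(z)=\operatorname{diag}(M_2,M_1)$. Put
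$$\varphi(z,\tilde z)=\prod_{k=1}^2\frac1n\operatorname{tr}(M_kT_k\tilde M_kT_k),\qquad d_{ij}=\frac1n(T_2^{1/2}M_2T_2^{1/2})_{ii}\,(T_1^{1/2}M_1T_1^{1/2})_{jj}.$$
Here $\mathsf Q$ is similar to $\mathsf P$, and $\mathsf P$ is a direct sum of two parts. One has rank at most two, with eigenvalues $\pm\sqrt\varphi$. The other has norm $O(1/n)$, and its square has trace $2\varphi$. Also $D=\sum\kappa_{3,ij}d_{ij}A_{ij}$, so $\|D\|_2\lesssim n^{-1/2}$. Up to $O(1/n)$, the kernels become
$$\mathcal C=-2\log(1-\varphi)+\sum_{i,j}\kappa_{4,ij}d_{ij}\tilde d_{ij},\qquad\mathcal B=\tfrac12\log(1-\varphi(z,z))-\tfrac12\sum_{i,j}\kappa_{4,ij}d_{ij}^2.$$
For $\kappa_4=0$, the first is the covariance kernel of [1], after the change of spectral variable from $z$ to $z^2$ and a rescaling.

**Both third-cumulant terms of the mean occur.** Take a Steiner triple system on $N$ points, so that each pair of points lies in exactly one triple. Let $\sqrt NA_\alpha$ be the adjacency matrix of the triangle on the triple $\alpha$, and let the $x_\alpha$ be i.i.d. The supports are disjoint, so (A1) holds. With $\mathbf 1$ the all-ones vector,
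$$\sum_\alpha A_\alpha^3=N^{-3/2}\big((N-4)1_N+3\,\mathbf 1\mathbf 1^T\big).$$
This matrix has trace $(N-1)/\sqrt N$, and the trace of its square tends to 1. Expanding (3) at $z=\infty$ shows that skewness shifts the centering of $\operatorname{tr}W^3$ by $\kappa_3\sqrt N+o(1)$, and that of $\operatorname{tr}W^6$ by $3\kappa_3^2+o(1)$.

For the centered data matrix $Y=\sqrt NW$, we have $\operatorname{tr}W^6=\operatorname{tr}S^3$. So outside the separable class, matching the Gaussian fourth moment as in [1] no longer suffices to give the Gaussian centering.
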